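\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Exact axion--photon mixing and vacuum polarization in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum field theory of axions and photons in a homogeneous magnetic field $B$,
to all orders in the mixing and without a short-wavelength approximation. For a massless axion
in a radiation-dominated universe, we obtain exact oscillation formulae and the one-loop
energy--momentum tensor of the vacuum, for any ratio of $gB$ to the Hubble rate. Up to local
terms that depend on the renormalization prescription, the tensor is a single angular integral
of gamma functions and of two explicit series. It does not have the equation of state of a
cosmological constant. In flat space, for any axion mass, we bound the field-theoretic
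correction to the oscillation formulae and show that it decreases with the mass.
\end{abstract}

\section{Introduction}

Axions \cite{PQ} and axion-like particles couple to two photons. In a magnetic field they
therefore mix with one polarization of light \cite{MPZ,RS}, an effect on which many laboratory
and cosmological searches rely. The mixing is usually described by a first-order equation,
which holds at short wavelength and ignores pair creation.

A quantum field theory (QFT) treatment was proposed in Refs.~\cite{CDLS,Cap}, following the
formalism developed for neutrinos and mesons \cite{BV,BP,CJMV}. It predicts a rapidly
oscillating correction to the conversion formula, and a polarized vacuum with $p=-\rho$ in flat
and in homogeneous isotropic space--times. However, its frequencies and mixing angle come from
the first-order equation, and the energy density is evaluated only in Minkowski space, with a
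cut-off that cannot be removed. Later work treated boson mass mixing in curved space \cite{CQ}
and the flavor vacuum of fermions \cite{CCQ}. For a constant field in flat space, the exact
spectrum \cite{BK}, classical conversion probability \cite{SC} and vacuum energy \cite{AGS} are
known.

In this paper we solve the problem in a curved background, namely for a massless axion in a
radiation-dominated universe. The main result is the vacuum energy--momentum tensor,
Eqs.~(\ref{rho})--(\ref{px}) and (\ref{ell}). We also obtain the oscillation formulae
(\ref{Pexact}) and (\ref{Plate}), which include wavelengths larger than the horizon. To our
knowledge, neither has been computed before to all orders in the mixing. We keep the action to
second order in the fluctuations and treat the metric and the magnetic field as given.

We find that the mode equations of this problem are equivalent to those of two-field inflation
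at strong mixing. The latter were recently solved by Huenupi, Mu\~noz, Palma and Sypsas
\cite{HMPS} and, with a Laplace transform, by Belrhali, Poisson and Renaux-Petel \cite{BPR}.
The mode functions used below are therefore theirs, and we rederive them in the form that we
need. The applications of those solutions known to us are at tree level (see, e.g.,
Refs.~\cite{Pinol,WWZ}, and Ref.~\cite{CCZ} for a reduction by integration by parts). The new
step here is the exact evaluation of the loop.

Section 2 contains the quantization and the oscillation formulae in flat space. Section 3
treats curved space--time and the polarization of the vacuum. We conclude in Section 4.

\section{Axion--photon mixing}

We start from
\begin{equation}
L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12(\partial_\mu a\,\partial^\mu a-m_a^2a^2)
+\tfrac g4\,aF_{\mu\nu}\tilde F^{\mu\nu}
\end{equation}
in the metric $ds^2=S^2(\eta)(d\eta^2-d{\bf x}^2)$. The background has $a=0$ and a magnetic
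field $B\propto S^{-2}$ along $\hat z$. We set $b=gB$ and $\chi=Sa$, and we call
${\bf e}=-{\bf A}'$ and ${\bf h}=\nabla\times{\bf A}$ the comoving fluctuations of the
electromagnetic field. With a suitable choice of the sign of $a$, the mixing term in the action
is $Sb\,\chi e_z$.

The momentum conjugate to ${\bf A}$ is $-{\bf d}$, where ${\bf d}={\bf e}+Sb\chi\hat z$. The
field equations are
\begin{equation}
\nabla\cdot{\bf d}=0,\qquad {\bf d}'=\nabla\times{\bf h},\qquad
\chi''-\nabla^2\chi+(S^2m_a^2-S''/S)\chi=Sb\,e_z .
\end{equation}
For each wave vector ${\bf k}$, let $\bm\epsilon$ be the unit vector along the part of $\hat z$
orthogonal to ${\bf k}$, so that $\epsilon_z=k_\perp/k$ with $k_\perp^2=k^2-k_z^2$. The
polarization orthogonal to $\bm\epsilon$ is free. We describe the other one by the
gauge-invariant field $c=\bm\epsilon\cdot{\bf d}/k$. Its conjugate momentum is
$c'=k\,\bm\epsilon\cdot{\bf A}$, and $\phi=(c,\chi)$ obeys
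\begin{equation}\label{M}
\phi''+M\phi=0,\qquad
M=\begin{pmatrix}k^2&-Sbk_\perp\\ -Sbk_\perp&k^2+S^2(m_a^2+b^2)-S''/S\end{pmatrix}.
\end{equation}

The term $aF\tilde F$ in the action does not depend on the metric. Hence $T_{\mu\nu}$ is the
sum of the Maxwell and Klein--Gordon tensors. The mixed polarization has $h_z=0$,
${\bf h}^2=c'^2$, $e_x^2+e_y^2=k_z^2c^2$ and $e_z=k_\perp c-Sb\chi$. Writing
$D\chi=\chi'-S'\chi/S$, each mode contributes
\begin{equation}\label{T}
\begin{aligned}
2S^4\rho&=c'^2+k_z^2c^2+(k_\perp c-Sb\chi)^2+(D\chi)^2+(k^2+S^2m_a^2)\chi^2,\\
S^4(\rho+p_z)&=c'^2+(D\chi)^2+k_z^2(c^2+\chi^2),\\
S^4(\rho-p_x-p_y-p_z)&=-(D\chi)^2+(k^2+2S^2m_a^2)\chi^2 .
\end{aligned}
\end{equation}

As in Refs.~\cite{CDLS,Cap,BP}, we define ${\cal P}_{\gamma\to\sigma}$ as the fraction of the
momentum of an initial photon that is later carried by the species $\sigma=\gamma,a$. The
photon is created at $\eta_0$ by $\alpha^\dagger_{\bf k}$, where
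$\alpha_{\bf k}=(\Omega c_{\bf k}+ic'_{\bf k})/\sqrt{2\Omega}$ and $\Omega>0$, on a product of
photon and axion vacua. The vacuum contributions to the momentum cancel between ${\bf k}$ and
$-{\bf k}$. What remains is $i(\bar f_\sigma f'_\sigma-\bar f'_\sigma f_\sigma)$, with
$f=[\phi_{\bf k}(\eta),\alpha^\dagger_{\bf k}]=(\xi-i\Omega\zeta)/\sqrt{2\Omega}$. Here $\xi$
and $\zeta$ are the real solutions of Eq.~(\ref{M}) whose only non-zero initial data are $c=1$
and $c'=1$, respectively. Thus
\begin{equation}\label{P}
{\cal P}_{\gamma\to\sigma}=\xi_\sigma\zeta'_\sigma-\xi'_\sigma\zeta_\sigma ,
\end{equation}
for any $\Omega$. The two fractions add up to one. They include stimulated pair creation, so
they need not lie in $[0,1]$.

In flat space, $S=1$ and $\eta=t$. A rotation diagonalizes $M$, with
\begin{equation}
\tan2\theta=\frac{2bk_\perp}{m_a^2+b^2},\qquad
\omega_\pm^2=k^2+\tfrac12(m_a^2+b^2)\pm\sqrt{\tfrac14(m_a^2+b^2)^2+b^2k_\perp^2},
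\end{equation}
which is the spectrum of Ref.~\cite{BK}. For $\eta_0=0$ we have
$\zeta_a=\sin\theta\cos\theta\,(\omega_-^{-1}\sin\omega_-t-\omega_+^{-1}\sin\omega_+t)$ and
$\xi_a=\zeta_a'$. Then Eq.~(\ref{P}) gives
\begin{equation}\label{Pflat}
{\cal P}_{\gamma\to a}=\sin^22\theta\,\sin^2\frac{(\omega_+-\omega_-)t}{2}
-Q\sin\omega_+t\,\sin\omega_-t,\qquad
Q=\frac{b^2k_\perp^2}{\omega_+\omega_-(\omega_++\omega_-)^2}.
\end{equation}
This has the form found in Refs.~\cite{CDLS,Cap}, where $Q=\sin^22\theta\,|\Upsilon_{\bf k}|^2$,
but it holds for every momentum and direction.

Both ${\rm tr}\,M$ and $\det M=k^2(k^2+m_a^2)+b^2k_z^2$ grow with $m_a$. Hence $Q$ decreases
with $m_a$, even where $|\Upsilon_{\bf k}|^2$ grows. Moreover,
$(\omega_++\omega_-)^2\ge4\omega_+\omega_-$ implies
\begin{equation}\label{bound}
Q\le\frac{b^2k_\perp^2}{4\det M}\le\frac{g^2B_T^2}{4(k^2+m_a^2)},\qquad B_T=Bk_\perp/k .
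\end{equation}
For the values $g=1.4\times10^{-11}\,{\rm GeV}^{-1}$ and $k=1.5$~eV used in Ref.~\cite{Cap},
and $B=45$~T, we get $Q<2\times10^{-33}$ for all masses. Heavy axions do not make this
correction observable.

\section{Mixing in curved space--time and polarization of the vacuum}

{\it -- Minkowski space.} We first examine the equation of state without curvature. For
Euclidean momenta, $\det(p_0^2+M)=p^2(p^2+m_a^2+b^2v)$, where $v=(p_0^2+p_z^2)/p^2$ is uniformly
distributed in $[0,1]$ on the three-sphere. The ground-state energy density (compare
Ref.~\cite{AGS}) is therefore an average of free-field energy densities. With $y=b^2$ and a
renormalization scale $\Lambda$,
\begin{equation}\label{flat}
\rho_0(y)=\int_0^1\!dv\,\frac{(m_a^2+yv)^2}{64\pi^2}\ln\frac{m_a^2+yv}{\Lambda^2},\qquad
\frac{d^3\rho_0}{dy^3}=\frac1{32\pi^2}\int_0^1\frac{v^3dv}{m_a^2+yv}>0 ,
\end{equation}
up to counterterms of degree at most two in $y$. Stretching the volume at fixed magnetic flux
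gives $p_z=-\rho_0$ and $\rho_0+p_x=2y\,d\rho_0/dy$. Since $d\rho_0/dy$ is strictly convex,
$p_x=-\rho_0$ holds for at most two values of $y>0$, whatever the counterterms.

Now take any other homogeneous state, with vanishing mean fluctuations and occupation numbers
$n_j({\bf k})$ of the normal modes. By Eq.~(\ref{T}) and its analogue for the free polarization,
the time average of $\rho+p_z$ is $(2\pi)^{-3}\sum_j\int d^3k\,n_j(\omega_j+k_z^2/\omega_j)>0$.
So, apart from those two field strengths, no such state behaves as a cosmological constant. The
relation $p=-\rho$ of Refs.~\cite{CDLS,Cap} concerns a different quantity: the tensor of the
unmixed fields on a state that is redefined at each instant.

\medskip
{\it -- Mode functions in the radiation era.} From now on $S\propto\eta$ and $m_a=0$. The Hubble
rate $H=1/(S\eta)$ scales like $B$, so the following quantities are constant:
\begin{equation}
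\beta=\frac{gB}H,\qquad u=\frac{|k_z|}{k},\qquad \lambda=\beta\sqrt{1-u^2},\qquad
\delta_\pm=\tfrac12\pm\sqrt{\tfrac14-\beta^2}.
\end{equation}
We take $\beta>0$, so that $\re\delta_\pm>0$. The cases $\lambda=0$ and $\beta=1/2$ are
understood as limits. With primes now denoting derivatives in $x=k\eta$, Eq.~(\ref{M}) becomes
\begin{equation}\label{ode}
c''+c=\frac\lambda x\,\chi,\qquad \chi''+\Big(1+\frac{\beta^2}{x^2}\Big)\chi=\frac\lambda x\,c .
\end{equation}
The substitution $\varphi=c-xc'$, $\sigma=x\chi$ turns this into Eqs.~(6) and (7) of
Ref.~\cite{HMPS}, with squared entropy mass $\beta^2+2$ in Hubble units.

For $\mu=\pm i\lambda$, let
\begin{equation}\label{w}
w(s)=(s^2-1)^{-\mu/2}\,
{}_2F_1\Big(\frac{\delta_+-\mu}2,\frac{\delta_--\mu}2;1-\mu;1-s^2\Big).
\end{equation}
This solves the Legendre equation ${\cal L}w=0$, where
${\cal L}=\partial_s(s^2-1)\partial_s+\beta^2+\lambda^2/(s^2-1)$. With
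$N=2^{1+\mu}/\Gamma(-\mu/2)$, we define
\begin{equation}\label{modes}
c_\pm=e^{\pm\pi\lambda/4}N\int_1^\infty\frac{w\,e^{-isx}}{s^2-1}\,ds,\qquad
\chi_\pm=-e^{\pm\pi\lambda/4}\frac{Nx}\lambda\int_1^\infty w\,e^{-isx}\,ds .
\end{equation}
The path is the ray $\arg(s-1)=-\pi/4$. The endpoint $s=1$ is treated by analytic continuation
from $\re\mu<0$, where integrations by parts produce no boundary terms.

The first of Eqs.~(\ref{ode}) is then immediate. The second can be written as
$(\partial_xx^2\partial_x+x^2+\beta^2)(\chi/x)=\lambda c$. It follows from ${\cal L}w=0$, because
$(\partial_xx^2\partial_x+x^2)e^{-isx}=\partial_s(s^2-1)\partial_se^{-isx}$.

For large $x$, Watson's lemma gives
\begin{equation}\label{large}
\phi_\pm=(c_\pm,\chi_\pm)=(2x)^{\pm i\lambda/2}e^{-ix}\,[(1,\pm1)+O(1/x)],
\end{equation}
where the bracket has an asymptotic series in $1/x$. Evaluating the conserved Wronskians at
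infinity shows that
\begin{equation}
\phi_{\bf k}=\frac1{2\sqrt k}\sum_\pm
\big(\phi_\pm\alpha_{{\bf k},\pm}+\bar\phi_\pm\alpha^\dagger_{-{\bf k},\pm}\big)
\end{equation}
is canonically normalized. Our vacuum is the state annihilated by the $\alpha_{{\bf k},\pm}$.
Any other homogeneous state whose mode correlations depend on $k$ only through $k\eta$ has
occupation numbers independent of $k$, and so an infinite energy density relative to this one.

For small $x$, we use $w=O(|s|^{-\varepsilon})$ with $0<\varepsilon<\re\delta_-$. This gives
$x^n\partial_x^n\chi_\pm=O(x^\varepsilon)$, while $c_\pm$ and $c'_\pm$ have finite limits. To
compute them, we put $s=\coth r$ and
\[
I_j[f]=\int_1^\infty\frac{s^jf\,ds}{s^2-1}=\int_0^\infty f\coth^j r\,dr,\qquad j=0,1 .
\]
Here continuation in $\mu$ is equivalent to a damping factor $e^{-0r}$. In the variable
$s^2-1$, $I_1[w]$ is the standard Mellin transform of ${}_2F_1$. So is $I_0[w]$ after Euler's
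transformation, which extracts a factor $s$ and raises both upper parameters by $1/2$. We obtain
$c_\pm(0)=e^{\pm\pi\lambda/4}U_0$ and $c'_\pm(0)=-ie^{\pm\pi\lambda/4}U_1$, where
\begin{equation}\label{U}
U_j(\mu)=NI_j[w]=\frac{\Gamma\big(\frac{1-\mu}2\big)}{\sqrt\pi}\prod_{\delta=\delta_\pm}
\frac{\Gamma\big(\frac{\delta+1-j}2\big)}{\Gamma\big(\frac{\delta+1-j-\mu}2\big)} .
\end{equation}
Complex conjugation sends $\mu$ to $-\mu$. Since $\delta_++\delta_-=1$, the reflection formula
gives
\begin{equation}\label{UU}
\cosh\frac{\pi\lambda}2\;U_{1-j}(-\mu)\,U_j(\mu)=1+(-1)^j\frac{\sin\pi\mu}{\sin\pi\delta_\pm}.
\end{equation}

We write $\langle fh\rangle=\frac12\sum_\pm\re(f_\pm\bar h_\pm)$. The values of
$\langle cc\rangle$ and $\langle c'c'\rangle$ at $x=0$ are $C_0$ and $C_1$, with
\begin{equation}\label{C}
C_j=\bigg|\prod_{\delta=\delta_\pm}
\frac{\Gamma\big(\frac{\delta+1-j}2\big)}{\Gamma\big(\frac{\delta+1-j-i\lambda}2\big)}\bigg|^2 .
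\end{equation}
The constant $C_0$ agrees with the power spectrum in Eq.~(32) of Ref.~\cite{HMPS}. In terms of
the photons of frequency $k$ defined at $\eta\to0$, the vacuum is a condensate with
$(C_0+C_1-2)/4$ quanta per mode in the mixed polarization and none in the other.

\medskip
{\it -- Oscillation formulae.} The solution $\zeta$ is given by the commutator function, and
$\xi=-\partial_{x_0}\zeta$. Therefore Eq.~(\ref{P}) reads
\begin{equation}\label{Pexact}
{\cal P}_{\gamma\to a}=\zeta_a\,\partial_x\partial_{x_0}\zeta_a
-\partial_x\zeta_a\,\partial_{x_0}\zeta_a,\qquad
\zeta_a=-\tfrac12\im\sum_\pm\chi_\pm(x)\,\bar c_\pm(x_0).
\end{equation}
When $x$ and $x_0$ are both large, Eq.~(\ref{large}) reduces this to the first-order result
$\sin^2[\frac\lambda2\ln(x/x_0)]$.

For a photon prepared outside the horizon, $x_0\to0$, and observed at large $x$, we get
${\cal P}_{\gamma\to a}=\frac14\re(\bar{\cal U}_0\,{\cal U}_1)+O(1/x)$, with
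${\cal U}_j=\sum_\pm\pm e^{\pm\pi\lambda/4}(2x)^{\pm i\lambda/2}U_j(\mp i\lambda)$. The diagonal
terms add up to $1/2$ by Eq.~(\ref{UU}). The duplication formula simplifies the cross terms:
\begin{equation}\label{Plate}
{\cal P}_{\gamma\to a}=\frac12-\frac12\re
\frac{\Gamma\big(\frac{1-i\lambda}2\big)^2\,(8k\eta)^{-i\lambda}}
{\sin(\pi\delta_+)\,\Gamma(\delta_+-i\lambda)\,\Gamma(\delta_--i\lambda)}
+O\Big(\frac1{k\eta}\Big).
\end{equation}
The last quotient of gamma functions has modulus
$(1+\sinh^2\pi\lambda/\sin^2\pi\delta_+)^{1/2}/\cosh(\pi\lambda/2)$. For $\lambda\gg1$ the
oscillations are thus exponentially small, and the axion receives half of the momentum. For
$\beta\ll1$ the limit $x_0\to0$ is approached slowly, as $x_0^{\delta_-}$.

\medskip
{\it -- Energy--momentum tensor.} By symmetry, the vacuum tensor is diagonal and $p_x=p_y$. Let
\[
A=\langle cc\rangle,\quad Y=\langle\chi\chi\rangle,\quad W=\langle c\chi\rangle,\quad
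J=\langle c\chi'-c'\chi\rangle,\quad T=A+Y,
\]
and $2E=\langle c'c'+\chi'\chi'\rangle+T-2\lambda W/x+\beta^2Y/x^2$. From Eqs.~(\ref{ode}),
\begin{equation}\label{E}
E'=\frac{\lambda W}{x^2}-\frac{\beta^2Y}{x^3},\qquad
\langle c'c'+\chi'\chi'\rangle=E+\frac{T''}4,\qquad
\langle\chi'\chi'\rangle=\frac{Y''}2+Y+\frac{\beta^2Y}{x^2}-\frac{\lambda W}x .
\end{equation}
We introduce a cut-off $K$ on the physical momentum and set $X=K/H$. By Eq.~(\ref{T}), each
component is $\frac{H^4}{4\pi^2}\int_0^1du\int_0^Xdx\,x^3$ applied to the following functions:
\begin{equation}\label{integrands}
\begin{aligned}
\rho:&\quad E-\tfrac12(Y/x)',\\
\rho+p_z:&\quad(1+u^2)E+\tfrac14(1-u^2)T''-(Y/x)'+u^2(2\lambda W/x-\beta^2Y/x^2),\\
\rho-p_z-2p_x:&\quad-\tfrac12Y''+(Y/x)'+\lambda W/x-\beta^2Y/x^2 .
\end{aligned}
\end{equation}
The free polarization adds only terms independent of $B$.

All these integrals can be reduced to one. Differentiating the bilinears and using
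Eqs.~(\ref{ode}), we find the closed system
\begin{align}
A'''+4A'&=2\lambda(W/x)'+2\lambda(W'-J)/x,\label{s1}\\
Y'''+4Y'+2\beta^2(Y/x^2)'+2\beta^2Y'/x^2&=2\lambda(W/x)'+2\lambda(W'+J)/x,\label{s2}\\
J'+\beta^2W/x^2&=\lambda(A-Y)/x,\label{s3}\\
W'''+4W'+\beta^2(W/x^2)'+\beta^2(W'-J)/x^2&=\lambda(T/x)'+\lambda T'/x.\label{s4}
\end{align}
In the same way one verifies that $2\lambda W-\lambda^2Y/x=G'$, where
\begin{equation}\label{G}
G=\lambda x\langle c'\chi'+c\chi\rangle-\lambda\langle c'\chi\rangle
+\tfrac12\beta^2\langle c'c'+cc\rangle-\tfrac12\lambda^2T .
\end{equation}

By Eq.~(\ref{large}), $A,Y,W,J$ have asymptotic series in $1/x$ with constant terms $1,1,0,0$.
Substitution in Eqs.~(\ref{s1})--(\ref{s4}) fixes the next terms:
\begin{equation}\label{series}
\begin{gathered}
A=1+\frac{3\lambda^2}{8x^2}+O(x^{-3}),\qquad Y=1+\frac{3\lambda^2-4\beta^2}{8x^2}+O(x^{-3}),\\
W=\frac\lambda{2x}+\frac{\lambda(5\lambda^2-6\beta^2-4)}{16x^3}+O(x^{-4}),\qquad J=O(x^{-3}).
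\end{gathered}
\end{equation}
The first term of $G$ vanishes at infinity, because
$2\langle c'\chi'+c\chi\rangle=W''+(4+\beta^2/x^2)W-\lambda T/x$. Hence
\begin{equation}\label{Z}
Z\equiv G(\infty)-G(0)=(\beta^2-\lambda^2)\big(1-\tfrac12C_0\big)-\tfrac12\beta^2C_1 .
\end{equation}

For $F=A,Y,W,J,T,E$, let $F_n$ be the constant and logarithmic terms in the large-$X$ expansion
of $\int_0^Xx^nF\,dx$. In particular,
\begin{equation}
Y_{-1}\equiv L=\ln(K/H)+\ell,
\end{equation}
which defines the constant $\ell(\beta,\lambda)$. We integrate $G'$, then
Eqs.~(\ref{s1})--(\ref{s3}) multiplied by $x^2$, and Eq.~(\ref{s4}) multiplied by $x^3$. In the
last four, the only boundary term at $x=0$ comes from $A(0)=C_0$, and those at infinity follow
from Eq.~(\ref{series}). The result is
\begin{align}
2\lambda W_0&=\lambda^2L+Z,\label{m1}\\
8A_1&=6\lambda W_0+2\lambda J_1+2-2C_0-\tfrac12\lambda^2,\\
8Y_1&=6\lambda W_0-2\lambda J_1-4\beta^2L+2+2\beta^2-\tfrac12\lambda^2,\label{m3}\\
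2J_1&=\beta^2W_0-\lambda(A_1-Y_1),\label{m4}\\
12W_2&=5\lambda T_1-(6+4\beta^2)W_0-\beta^2J_1+\tfrac14\lambda(18+2\beta^2-\lambda^2).
\end{align}
When Eqs.~(\ref{m1})--(\ref{m3}) are inserted in Eq.~(\ref{m4}), $L$ cancels and
\begin{equation}\label{J1}
\lambda J_1=\frac{2\beta^2Z+\lambda^2(C_0+\beta^2)}{2(\lambda^2+4)} .
\end{equation}
Thus $W_0$, $Y_1$, $T_1=A_1+Y_1$ and $W_2$ are all explicit in terms of $L$, $C_0$ and $C_1$.

Let $\doteq$ denote equality as $K\to\infty$, up to the power divergences $K^4$, $K^2H^2$,
$K^2b^2$ and the local terms $H^4$, $b^2H^2$, $b^4$, all with numerical coefficients. Up to
boundary terms of this kind, Eq.~(\ref{E}) gives $4E_3=\beta^2Y_1-\lambda W_2$, while
$x^3(Y/x)'$, $x^3Y''$ and $x^3T''$ integrate to $-3Y_1$, $6Y_1$ and $6T_1$. Then
Eq.~(\ref{integrands}) yields
\begin{align}
\rho&\doteq\frac{H^4}{16\pi^2}\int_0^1du\,\big[(\beta^2+6)Y_1-\lambda W_2\big],\label{rho}\\
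\rho+p_z&\doteq\frac{H^4}{16\pi^2}\int_0^1du\,\big\{(7u^2-1)\lambda W_2
+[12+(1-3u^2)\beta^2]Y_1+6(1-u^2)T_1\big\},\label{pz}\\
p_z+2p_x&\doteq5\rho .\label{px}
\end{align}
Renormalization removes the power divergences and replaces $K$ by $\Lambda$ in $L$. Different
prescriptions differ only in local terms \cite{BD}, so the remaining dependence on $B$ is
unambiguous. Equation (\ref{px}) is what energy conservation requires of a density scaling as
$H^4\propto S^{-8}$, and this provides a first check.

\medskip
{\it -- Evaluation of $\ell$.} Let $\tilde\phi_\pm$ be given by Eq.~(\ref{modes}) with $w$
replaced by $rw$, where $r=\frac12\ln\frac{s+1}{s-1}$. Since ${\cal L}(rw)=-2\partial_sw$, these
functions solve Eqs.~(\ref{ode}) with an extra term $-2i\chi_\pm/x$ on the right of the second
equation. For each sign,
\[
(\bar\phi\cdot\tilde\phi'-\bar\phi'\cdot\tilde\phi)'=-2i|\chi|^2/x .
\]
At $x=0$ only the photon components contribute to this Wronskian, because $\tilde\chi=O(x)$ and
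$\tilde\chi'=O(1)$. At infinity, $2\tilde c/c$ and $2\tilde\chi/\chi$ approach
$\ln(2ix)-\psi(-\mu/2)$ and $\ln(2ix)-\psi(1-\mu/2)$, where $\psi$ is the digamma function. We
integrate, take the real part and average over the two signs. With
$\psi_*=\re\psi(1+i\lambda/2)$, we get
\begin{equation}\label{ell1}
\ell=\ln2-\psi_*-\frac12\cosh\frac{\pi\lambda}2\,
\re\sum_{j=0,1}U_{1-j}(-\mu)\,U_j(\mu)\,\frac{I_j[rw]}{I_j[w]} .
\end{equation}

In the variable $r$, the equation ${\cal L}w=0$ reads
\begin{equation}\label{PT}
\partial_r^2w+\big[\lambda^2-\delta(\delta-1)/\sinh^2r\big]w=0,\qquad\delta=\delta_\pm .
\end{equation}
Let $q_\delta$ be its Frobenius solution that starts as $r^\delta$. It does not depend on the
sign of $\mu$. The behavior of Eq.~(\ref{w}) at large $s$ gives
\[
w=\sum_{\delta=\delta_\pm}\kappa_\delta\,q_\delta,\qquad
\kappa_\delta=\frac{\Gamma(1-\mu)\,\Gamma(\frac12-\delta)}
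{\Gamma\big(\frac{1-\delta-\mu}2\big)\Gamma\big(\frac{2-\delta-\mu}2\big)} .
\]
For each $j$, Eq.~(\ref{U}) with the two signs of $\mu$ gives two independent linear equations
for $I_j[q_{\delta_\pm}]$. Their solution is
\begin{equation}\label{Iq}
I_j[q_\delta]=\frac{\pi\,\Gamma(\delta+\frac12)}{\lambda\sinh(\pi\lambda/2)}\,
\frac{\Gamma\big(\frac{\delta+1-j}2\big)}
{\Gamma\big(\frac{\delta+j}2\big)\Gamma\big(\frac{\delta+1-j+i\lambda}2\big)
\Gamma\big(\frac{\delta+1-j-i\lambda}2\big)} .
\end{equation}
Indeed, with these values the reflection formula gives
\begin{equation}\label{f}
\frac{\kappa_\delta I_j[q_\delta]}{I_j[w]}
=\frac12\Big[1+\tan\pi\delta\,\cot\frac{\pi\mu}2-\frac{(-1)^j}{\cos\pi\delta}\Big],
\end{equation}
and the sum of this over $\delta=\delta_\pm$ is one for both signs of $\mu$.

We set $\tau_j(\delta)=I_j[rq_\delta]/I_j[q_\delta]$ and insert Eqs.~(\ref{UU}) and (\ref{f}) in
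Eq.~(\ref{ell1}). The real part of the sum is its part even in $\mu$, so
\begin{equation}\label{ell2}
\ell=\ln2-\psi_*-\frac14\sum_{\delta=\delta_\pm}\sum_{j=0,1}
\Big[1+(-1)^j\frac{\cosh\pi\lambda}{\cos\pi\delta}\Big]\tau_j(\delta).
\end{equation}

Equation (\ref{PT}) has the ladder relations
$(\partial_r-\delta\coth r)q_\delta\propto q_{\delta+1}$ and
$(\partial_r+\delta\coth r)q_{\delta+1}\propto q_\delta$. Integrating each against $r$ and
against $1$, and dividing, we obtain
\begin{equation}\label{rec}
\tau_0(\delta+1)=\tau_1(\delta)+\frac{R(\delta)}\delta,\qquad
\tau_1(\delta+1)=\tau_0(\delta)+\frac{R(\delta+1)}\delta ,
\end{equation}
where $R(z)=I_0[q_z]/I_1[q_z]$. Equation (\ref{Iq}) extends to all $\re\delta>0$ by
analyticity, so
\begin{equation}\label{R}
R(z)=\frac{\Gamma\big(\frac{z+1}2\big)^2\,\Gamma\big(\frac{z+i\lambda}2\big)
\Gamma\big(\frac{z-i\lambda}2\big)}
{\Gamma\big(\frac z2\big)^2\,\Gamma\big(\frac{z+1+i\lambda}2\big)
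\Gamma\big(\frac{z+1-i\lambda}2\big)}=1+O(z^{-2}).
\end{equation}

To solve Eq.~(\ref{rec}), we need $\tau_j(\delta+n)$ for $n\to\infty$. For $\re\delta>1$,
integrating Eq.~(\ref{PT}) against $1$ and $r$ shows that
$\tau_0=\int_1^\infty rq_\delta\,ds\big/\!\int_1^\infty q_\delta\,ds$, and both integrals
converge absolutely. Heine's representation of the Legendre function of the second kind
\cite{Erd} is
\[
q_\delta\propto\int_0^\infty\big(s+\sqrt{s^2-1}\cosh t\big)^{-\delta}\cos\lambda t\;dt .
\]
We replace $\delta$ by $\delta+n$ and keep $z=n\sqrt{s^2-1}$ fixed. The integral then tends to
the Bessel function $K_{i\lambda}(z)$, and $r-\ln n\to\ln(2/z)$. For $n\ge3$ the integrand is
bounded by $(1+\frac13z\cosh t)^{-3}$, so dominated convergence applies. Differentiating
$\int_0^\infty z(z/2)^\nu K_{i\lambda}(z)\,dz=|\Gamma(1+\frac{\nu+i\lambda}2)|^2$ at $\nu=0$, we
find
\[
\tau_0(\delta+n)=\ln n-\psi_*+o(1).
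\]
By Eq.~(\ref{rec}), the same holds for $\tau_1$.

The sum and the difference of Eqs.~(\ref{rec}) now telescope. For
$\Psi=\frac12(\tau_0+\tau_1)+\psi_*$ and $\Phi=\frac12(\tau_0-\tau_1)$, they give the absolutely
convergent series
\begin{equation}
\begin{aligned}
\Psi(\delta)&=\psi(\delta)-\sum_{n=0}^\infty\frac{R(\delta+n)+R(\delta+n+1)-2}{2(\delta+n)},\\
\Phi(\delta)&=\sum_{n=0}^\infty(-1)^n\,\frac{R(\delta+n)-R(\delta+n+1)}{2(\delta+n)} .
\end{aligned}
\end{equation}
Finally, Eq.~(\ref{ell2}) becomes
\begin{equation}\label{ell}
\ell=\ln2-\frac12\sum_{\delta=\delta_\pm}
\Big[\Psi(\delta)+\frac{\cosh\pi\lambda}{\cos\pi\delta}\,\Phi(\delta)\Big].
\end{equation}
Together with Eqs.~(\ref{C}) and (\ref{Z})--(\ref{J1}), this determines the tensor
(\ref{rho})--(\ref{px}) for every value of $gB/H$.

\medskip
{\it -- Limits and equation of state.} Equation (\ref{ell}) holds for independent $\beta$ and
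$\lambda$, and it can be checked in three limits.

For $\lambda=0$ we have $R=1$ and $\ell=\ln2-\frac12[\psi(\delta_+)+\psi(\delta_-)]$. The axion
modes are then Hankel functions, and this is the combination familiar from a free field in de
Sitter space \cite{BD}.

For $\beta\to0$ at fixed $\lambda$, Eqs.~(\ref{ode}) separate into two Coulomb equations, for
which $Y(0)=\sinh(\pi\lambda)/(\pi\lambda)$. Since $Y\propto x^{2\delta_-}$ at small $x$, $\ell$
must have the pole $Y(0)/(2\delta_-)$. The $n=0$ terms reproduce it, because
$R(1)=2\tanh(\pi\lambda/2)/(\pi\lambda)$.

For $\beta\to\infty$ at fixed $u>0$, Stirling's formula gives
$R(z)\simeq z/\sqrt{z^2+\lambda^2}$. The series in $\Psi$ becomes an integral, and
$\ell\simeq\ln\frac4{\beta(1+u)}$. The flat-space ground state, $Y=k(M^{-1/2})_{22}$, gives
$\ell=-\frac1\pi\int_0^{\pi/2}\ln[\cos^2\!\vartheta\,(\beta^2-\lambda^2\cos^2\!\vartheta)]
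\,d\vartheta$, which has the same value.

The coefficients of $L$ in $Y_1$, $T_1$ and $W_2$ can be read from Eq.~(\ref{series}). After the
integration over $u$, the renormalized components take the form
\begin{equation}\label{logs}
\rho=\frac{b^4+8b^2H^2}{96\pi^2}\ln\frac H\Lambda+H^4f_1(\beta),\qquad
\rho+p_z=\frac{b^2H^2}{6\pi^2}\ln\frac H\Lambda+H^4f_2(\beta),
\end{equation}
where $f_1$ and $f_2$ collect the other terms of Eqs.~(\ref{rho}) and (\ref{pz}). The
coefficient of $b^4\ln\Lambda$ agrees with Eq.~(\ref{flat}). It cancels in $\rho+p_z$, as boost
invariance along the field requires in flat space.

Since $\beta$ is constant and $H$ decreases, $\rho+p_z$ vanishes at one instant at most,
whatever the coefficients of the local terms. The expansion therefore breaks even the relation
$p_z=-\rho$, which holds in flat space.

\section{Conclusions}

For a massless axion in a radiation-dominated universe, we computed the oscillation formulae and
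the vacuum energy--momentum tensor to all orders in $gB/H$. The cut-off can be removed, and only
local terms depend on the prescription. As anticipated in Refs.~\cite{CDLS,Cap}, the condensate
involves one polarization only. However, its equation of state is not that of a cosmological
constant, and the QFT correction to laser oscillations is limited by Eq.~(\ref{bound}).

Our curved-space results are exact for the quadratic theory. They do not include an axion mass,
a plasma or higher loops. The plasma would be essential for ordinary photons in the hot early
universe, so there the results apply directly only to a gauge field without light charged
particles.

\end{document}
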